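# No rule of disclosure takes the Concealed Voter Model out of the Voter Model universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in the Concealed Voter Model copy each other's public opinions and occasionally reconcile their public opinion with a private one. For constant rates, field theory predicts the spreading exponents of the Voter Model. I prove this prediction and show that it persists when the rate of reconciliation depends arbitrarily, within fixed positive bounds, on the agent, on time and on the history of the system. Duality is then lost, and the proofs use martingales. The survival probability is bounded above and below in terms of the Green function on any symmetric network. On recurrent lattices, under a regularity condition in one dimension, even its amplitude is independent of the rate of reconciliation. On transient lattices the amplitude does depend on that rate, and I calculate it for constant rates.

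## 1. Introduction

The Concealed Voter Model (CVM) adds a layer of private opinions to the Voter Model (VM) [1, 2]. Using renormalised field theory, Garcia-Millan [3] found that the two models have the same spreading exponents on $\mathbb Z^d$. That derivation is not rigorous, and it assumes that all agents disclose or revise their private opinion at constant rates. Here I remove both restrictions and also determine amplitudes.

A *network* is a countably infinite set of agents with symmetric rates $p(x,y)\ge0$, where $p(x,x)=0$ and $\sum_y p(x,y)\le1$. I call it a *lattice* if the agents form $\mathbb Z^d$ and $p(x,y)=p(x-y)$ is irreducible with total rate $1$. The range of $p$ may be infinite.

Agent $x$ has a public opinion $\phi_x\in\{0,1\}$ and a private opinion $\psi_x\in\{0,1\}$, and ones are regarded as particles. Given $a\in(0,1)$, there are three processes:

- **copying**, $\phi_x\leftarrow\phi_y$, at rate $p(x,y)$;
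- **externalisation**, $\phi_x\leftarrow\psi_x$, at rate $(1-a)\kappa_x(t)$;
- **internalisation**, $\psi_x\leftarrow\phi_x$, at rate $a\kappa_x(t)$.

A *rule of disclosure* is any family of predictable processes $\kappa_x(t)$ with values in a fixed interval $[\kappa_-,\kappa_+]\subset(0,\infty)$. The rates may respond to the neighbours' opinions, treat the two opinions differently, contain quenched or temporal disorder, or be set by an adversary who sees the entire past. The original CVM, with externalisation rate $\beta$ and internalisation rate $\gamma$, has $\kappa_x=\beta+\gamma$ and $a=\gamma/(\beta+\gamma)$. Keeping $a$ fixed makes the model neutral, in that the mass
$$N=\sum_x u_x,\qquad u_x=a\phi_x+(1-a)\psi_x,$$
is a martingale.

The system starts from a fixed, finite, non-empty set of particles of mass $N_0$. The exponents are defined through the expected number of particles, their spread $R^2(t)=\mathbb E\sum_x|x|^2(\phi_x+\psi_x)$ and their survival probability:
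$$n(t)\propto t^{\eta},\qquad R^2(t)\propto t^z,\qquad P_{\rm s}(t)\propto t^{-\delta}.$$

Let $\zeta_t$ be the set of particles in the VM started from one particle, and let $P_{\rm VM}(t)=\mathbb P(\zeta_t\neq\emptyset)$. For nearest-neighbour copying, Bramson and Griffeath [4], building on Sawyer [5], proved that $P_{\rm VM}(t)\sim1/\sqrt{\pi t}$ in $d=1$, that $P_{\rm VM}(t)\sim\log t/(\pi t)$ in $d=2$, and that $tP_{\rm VM}(t)$ converges in $d\ge3$. Hermon, Li, Yao and Zhang [6] found the order of $P_{\rm VM}$ on transitive networks and its asymptotics on transient unimodular transitive graphs.

The private layer resembles a seed bank, for which criteria for clustering are known [7, 8]. All of these works rely on duality with coalescing random walks, which is lost when $\kappa_x$ depends on the state. The theory of voter model perturbations [9] allows state-dependent rates, but only small ones.

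Let $\Delta f(x)=\sum_yp(x,y)(f(y)-f(x))$, let $p_s=e^{s\Delta}$, and define
$$g^\tau=\int_0^\infty e^{-s/\tau}p_s\,ds,\qquad G_+(\tau)=\sup_xg^\tau(x,x),\qquad G_-(\tau)=\inf_xg^\tau(x,x),\qquad m(\tau)=\frac{\tau}{G_+(\tau)}.$$
On a lattice, $G_+=G_-=G$, and the lattice is recurrent if $G(\infty)=\infty$.

**Theorem.** *The following hold, with constants and error terms that are uniform over all rules of disclosure with given $\kappa_\pm$.*

*(i) On every network, $n(t)\asymp1$ and*
$$c\,\frac{G_-(t)}t\le P_{\rm s}(t)\le C\,\frac{G_+(t)}t .$$
*On a lattice with $\sum_x|x|^2p(x)<\infty$, also $R^2(t)\asymp t$ for large $t$.*

*(ii) Let the lattice be recurrent. If $d=1$, assume that $G$ is regularly varying. Then*
$$P_{\rm s}(t)\sim N_0\,P_{\rm VM}(at).$$
*Conditioned on survival, the Laplace transforms of $N_t/m(at)$ and $|\zeta_{at}|/m(at)$ differ by $o(1)$ at each argument.*

*(iii) Let the lattice be transient and the rates $\beta,\gamma$ constant. Then*
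$$P_{\rm s}(t)\sim\frac{N_0G_*}{at},\qquad G_*=G(\infty)+\frac{\beta g_*}{\gamma+\beta(\beta+\gamma)g_*},\qquad g_*=G\Big(\frac1{\beta+\gamma}\Big).$$
*Conditioned on survival, $G_*N_t/(at)$ converges in law to an exponential variable of mean $1$.*

For nearest-neighbour copying, every rule therefore has $\eta=0$, $z=1$, $\delta=\min(1,d/2)$ and
$$P_{\rm s}(t)\sim\frac{N_0}{\sqrt{\pi at}}\quad(d=1),\qquad P_{\rm s}(t)\sim\frac{N_0\log t}{\pi at}\quad(d=2).$$
The random initial particle of [3] corresponds to replacing $N_0$ by its mean $1/2$. On a network with $p_t(x,x)\asymp t^{-d_s/2}$ uniformly in $x$, part (i) gives $\delta=\min(1,d_s/2)$, with a logarithmic correction at $d_s=2$. The regularity condition in (ii) holds whenever $p$ is in the domain of attraction of a normal or stable law.

In Sec. 2, I collect what is needed about the VM. I prove (i) in Sec. 3 and (ii) and (iii) in Sec. 4, and discuss the results in Sec. 5.

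## 2. Generating function of the Voter Model

This section concerns the VM on a lattice. Let $\zeta_s^x$ be the set of agents whose opinion at time $s$ descends from that of $x$ at time $0$. Traced backwards, opinions follow coalescing random walks with generator $\Delta$ [2]. Since $p$ is symmetric, these walks can be reversed, which gives
$$\mathbb E|\zeta^x_s|=1,\qquad \mathbb E\big[|\zeta_s^x|\,|\zeta_s^y|\big]=H_s(x-y)\quad(x\ne y).$$
Here $H_s(x)$ is the probability that two independent walks started at separation $x$ do not meet by time $s$, so that $H_s(0)=0$.

Fix $\theta>0$ and put $c_x=1-e^{-\theta|\zeta_s^x|}$. For summable $w:\mathbb Z^d\to[0,1]$, define
$$V_s(w)=1-\mathbb E\prod_x(1-c_xw_x).$$
For a configuration $\xi$ of zeros and ones, $V_s(\xi)=\mathbb E_\xi(1-e^{-\theta|\xi_s|})$. The function $V_s$ is affine in each $w_x$, so $V_s(w)$ is the average of $V_s(\xi)$ over independent Bernoulli variables $\xi_x$ with means $w_x$. As $0\le c_x\le\min(1,\theta|\zeta^x_s|)$,
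$$0\le\partial_xV_s\le\theta,\qquad|\partial_x\partial_yV_s|\le\theta^2H_s(x-y).\tag{1}$$

The backward equation of the VM is $\partial_sV_s(\xi)=\sum_{x,y}p(x-y)(\xi_y-\xi_x)\,\partial_xV_s(\xi)$. Now $\partial_xV_s$ does not depend on $\xi_x$ and is affine in $\xi_y$. Averaging over $\xi$ therefore gives
$$\partial_sV_s(w)=\langle\Delta w,\nabla V_s(w)\rangle+\sum_{x,y}p(x-y)\,w_y(1-w_y)\,\partial_x\partial_yV_s(w),\tag{2}$$
where $\langle\cdot,\cdot\rangle$ is the $\ell^2$ pairing.

Let $k^\tau=g^\tau/\tau$, which is a symmetric Markov kernel. Appendix A shows that
$$h_s:=\sum_xp(x)H_s(x)\le\frac2{G(s)},\qquad h_{s,\tau}:=\sum_{x,y}k^\tau(x)k^\tau(y)H_s(x-y)\le\frac{4G(\tau)}{G(s)}.\tag{3}$$
Both quantities are also at most $1$.

Finally, Arratia's inequality states that $\mathbb P(\zeta^x_t\ne\emptyset,\ \zeta^y_t\ne\emptyset)\le P_{\rm VM}(t)^2$ for $x\ne y$. This is [10, Lemma 1], whose proof applies to general kernels [6, Sec. 1]. Conditioning on $\zeta_s$ and applying Bonferroni's inequality gives
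$$P_{\rm VM}(t+s)\ge P_{\rm VM}(t)-\tfrac12P_{\rm VM}(t)^2\,\mathbb E|\zeta_s|^2.\tag{4}$$

## 3. Critical exponents of the Concealed Voter Model

This section applies to any network. Since $p_s(x,x)$ decreases in $s$ and is at least $e^{-s}$, the functions $G_\pm(\tau)$ and $\tau/G_\pm(\tau)$ are non-decreasing, and
$$\frac\tau{1+\tau}\le G_\pm(\tau)\le\tau,\qquad m(\varepsilon\tau)\ge\varepsilon\, m(\tau)\quad(\varepsilon\le1).$$
Positive definiteness gives $g^\tau(x,y)\le G_+(\tau)$.

From here on, except in Appendix C, **all rates are divided by $a$**. This replaces $at$ by $t$ in (ii) and (iii), and affects only the constants in (i).

For a function $X$ of time and of the state, let $\mathcal LX$ be its drift, so that $X-\int\mathcal LX\,dt$ is a martingale. The number of particles is dominated by a Yule process, which ensures the integrability needed below. Let $q_x$ be the sum, over transitions at $x$, of the rate times the squared jump of $u_x$, and let $q=\sum_xq_x$. Externalisation and internalisation cancel in the drift of $u_x$, so
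$$\mathcal Lu=\Delta\phi,\qquad q_x=a\sum_yp(x,y)(\phi_x-\phi_y)^2+\frac{\kappa_x}a\,u_x(1-u_x).\tag{5}$$
Thus $\mathcal LN=0$ and $\mathcal LN^2=q$. Each transition changes a single $u_x$, by at most $1$. Because $u_x(1-u_x)=a|\phi_x-u_x|$, there is a constant $K=K(a,\kappa_\pm)$ such that
$$\|\phi-u\|_1+\sum_xu_x(1-u_x)\le Kq,\qquad q\le KN,\qquad N\in\{0\}\cup[1/K,\infty).\tag{6}$$
The first inequality says that every agent whose two opinions differ adds noise to $N$. The VM also satisfies (5) and (6), with $a=1$ and $u=\phi$, so all estimates on $N$ below apply to it.

Fix $\tau$, write $g=g^\tau$ and $k=g/\tau$, and define
$$F=\langle u,gu\rangle,\qquad Y=N-\langle u,ku\rangle=N-F/\tau .$$
Since $0\le ku\le1$, we have $0\le Y\le N$ and $F\le\tau N$. Also $F\le G_+(\tau)N^2$. From $\Delta g=k-I$,
$$\mathcal LF=2\langle ku-u,\phi\rangle+\sum_xg(x,x)q_x ,$$
and
$$\langle ku-u,\phi\rangle=-Y+\sum_xu_x(1-u_x)+\langle ku-u,\phi-u\rangle .$$
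As $|ku-u|\le1$, Eq. (6) yields the identity on which the paper rests:
$$\mathcal LF=-2Y+\sum_xg(x,x)q_x+r,\qquad|r|\le2Kq.\tag{7}$$
Whenever $g(x,x)$ is large, it fixes the noise $q$ to leading order, whatever the rule of disclosure.

### 3.1. Exponents $\eta$ and $z$

The number of particles lies between $N$ and $N/\min(a,1-a)$, and $\mathbb EN_t=N_0$. Hence $n(t)\asymp1$ and $\eta=0$.

Suppose the network is a lattice with $v=\sum_x|x|^2p(x)<\infty$. Then $R^2(t)\asymp\mathbb E\sum_x|x|^2u_x$. This is finite, by domination with a branching random walk, and by (5) it equals its initial value plus $v\int_0^t\mathbb E\|\phi\|_1\,ds$. The bound $\|\phi\|_1\le N/a$ gives $R^2(t)\le C(1+t)$.

Conversely, $\mathcal L\psi_x=\kappa_x(\phi_x-\psi_x)\le\kappa_+\phi_x-\kappa_-\psi_x$, and so
$$N_0t\le\int_0^t\mathbb E\big(\|\phi\|_1+\|\psi\|_1\big)\,ds\le C+\Big(1+\frac{\kappa_+}{\kappa_-}\Big)\int_0^t\mathbb E\|\phi\|_1\,ds .$$
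Thus $R^2(t)\asymp t$ for large $t$, and $z=1$.

### 3.2. Exponent $\delta$

The constants $C$ and $C_1$ in this subsection depend only on $K$.

*Lower bound.* Take $\tau=t$ in (7) and integrate over $[s,s+t]$. The bounds $F\le tN$ and $Y\le N$ give
$$(G_-(t)-2K)\,\mathbb E\int_s^{s+t}q\le3tN_0 .$$
I use this when $G_-(t)\ge4K$, and $q\le KN$ otherwise. In either case,
$$\mathbb E\int_s^{s+t}q\le\frac{CN_0t}{G_-(t)}.\tag{8}$$
By the Cauchy–Schwarz inequality,
$$P_{\rm s}(t)\ge\frac{N_0^2}{\mathbb EN_t^2}\ge\frac{N_0}{N_0+Ct/G_-(t)},$$
which is the lower bound in (i).

*Upper bound.* I use a recursion that doubles time, in the spirit of van der Hofstad and Holmes [11]. Let $S(t)$ be the least constant such that
$$\mathbb P(N_{s+t}>0\mid\mathcal F_s)\le S(t)N_s$$
almost surely for every $s$, where $\mathcal F_s$ is the history up to time $s$. By (6), $S\le K$.

To estimate $S(2t)$, condition on $\mathcal F_s$ and relabel $s$ as $0$, so that $N_0$ is now arbitrary. Let $\varepsilon\le1$, $\tau=\varepsilon t\ge1$ and $\ell=m(\tau)/2$. If $N_0\ge\ell$, the survival probability is trivially at most $N_0/\ell$. Otherwise, let $\sigma$ be the first time at which $N\ge\ell$.

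Before $\sigma$ we have $ku\le N/m(\tau)\le1/2$, and hence $2Y\ge N$. Moreover,
$$F_0\le G_+(\tau)\,\ell N_0,\qquad \mathbb E\int_0^{\sigma\wedge t}q\le\mathbb EN^2_{\sigma\wedge t}\le(\ell+1)N_0 .$$
Both $\ell$ and $G_+(\tau)$ are at least $1/2$. Equation (7) therefore gives, for some $C_1\ge1$,
$$\int_0^t\mathbb E[N_s;\sigma>s]\,ds\le F_0+(G_+(\tau)+2K)\,\mathbb E\int_0^{\sigma\wedge t}q\le C_1\tau N_0 .$$
The integrand on the left is non-increasing, because $N$ is a non-negative martingale. It follows that $\mathbb E[N_t;\sigma>t]\le C_1\varepsilon N_0$.

Together with $\mathbb P(\sigma\le t)\le N_0/\ell$, this gives
$$S(2t)\le\frac2{m(\varepsilon t)}+C_1\varepsilon S(t).$$
Choose $\varepsilon=1/(4C_1)$. Then
$$m(2t)S(2t)\le\frac4\varepsilon+\frac12m(t)S(t)\qquad(t\ge1/\varepsilon).$$
Since $mS$ is bounded on $(0,2/\varepsilon]$, induction shows that
$$S(t)\le C/m(t)\qquad\text{for all }t>0.\tag{9}$$
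This completes the proof of (i). ∎

## 4. Critical amplitudes of the Concealed Voter Model

The network is now a lattice, and constants may also depend on $p$ and on the initial state. As in [4], I obtain the survival probability from the law of the rescaled mass, together with an upper bound of the right order. Let
$$L(\mu,T)=\mathbb E\big(1-e^{-\mu N_T/m(T)}\big).$$
For $\varepsilon\le1$, Eq. (9) gives $P_{\rm s}((1+\varepsilon)T)\le\mathbb E\min\{1,CN_T/(\varepsilon m(T))\}$. Concavity of $1-e^{-x}$ then yields
$$\big(1-e^{-\mu\varepsilon/C}\big)P_{\rm s}((1+\varepsilon)T)\le L(\mu,T)\le P_{\rm s}(T).\tag{10}$$
The same holds for the VM, whose transform I denote by $L_{\rm VM}$.

Irreducibility implies $p_s(0,0)\le Cs^{-d/2}$, so a recurrent lattice has $d\le2$. If $d=2$, then $G(t)-G(t/2)\le C$ while $G(t)\to\infty$, so $G$ is slowly varying. If $d=1$, the index $\vartheta$ of regular variation of $G$ lies in $[0,1/2]$. Part (ii) thus splits into the cases $\vartheta>0$ and $\vartheta=0$.

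### 4.1. Below the critical dimension

Let $\vartheta>0$. I evaluate the generating function of the VM along the CVM, as in the generator comparison of [12]. The obstacle is that $u$ has drift $\Delta\phi$ and not $\Delta u$. Smoothing $u$ makes this discrepancy small, at the cost of spatially correlated noise, which (3) controls.

Fix $\mu>0$ and $0<\varepsilon<\varepsilon'<1$. For large $T$, set
$$m=m(T),\qquad\theta=\mu/m,\qquad\tau=\varepsilon T,\qquad w=k^\tau u,\qquad X_t=V_{T-t}(w_t).$$
Then $0\le w\le1$ and $\|w\|_1=N$. Write $k=k^\tau$ and $s=T-t$. The drift of $w$ is
$$k\Delta\phi=\Delta w+\tau^{-1}(k-I)(\phi-u),$$
and by (6) the last term has $\ell^1$ norm at most $2Kq/\tau$.

A jump $j$ of $u_x$ changes $w$ by $jk(\cdot-x)$. By (1), the remainder in the first-order Taylor expansion of $V_s$ over this jump is at most $\frac12j^2\theta^2h_{s,\tau}$. The term $\langle\Delta w,\nabla V_s\rangle$ cancels against (2), which leaves
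$$|\mathcal LX|\le\frac{2K\theta}\tau\,q+\frac{\theta^2}2h_{s,\tau}\,q+\theta^2h_s\sum_yw_y(1-w_y).\tag{11}$$

The operator inequality $I-k^2\le2(I-k)$ gives
$$\sum_yw_y(1-w_y)=N-\langle u,k^2u\rangle\le2Y .$$
Equations (7) and (8) give
$$\mathbb E\int_0^Tq\le Cm,\qquad 2\,\mathbb E\int_0^TY\le F_0+(G(\tau)+2K)\,\mathbb E\int_0^Tq\le CG(\tau)m .$$

The first term of (11) therefore contributes at most $C\mu/\tau$ to $\mathbb E\int_0^T|\mathcal LX|\,dt$. The other two are estimated on two ranges of $s$.

- For $s\ge\varepsilon'T$, by (3), they contribute at most $C\theta^2m\,G(\tau)/G(\varepsilon'T)$.
- For $s<\varepsilon'T$, they contribute at most $C\theta^2m(\varepsilon'T)$. For the second term this follows from $h_{s,\tau}\le1$ and (8). For the third it follows from $\mathbb EY\le N_0$ and $\int_0^{\varepsilon'T}h_s\,ds\le Cm(\varepsilon'T)$, which is (3) combined with Karamata's theorem [13].

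Altogether,
$$m\,|\mathbb EX_T-X_0|\le C\left[\frac{\mu}{\varepsilon G(T)}+\mu^2\frac{G(\varepsilon T)}{G(\varepsilon'T)}+\mu^2\frac{m(\varepsilon'T)}{m(T)}\right].\tag{12}$$

It remains to identify the end points. Since $V_T(0)=0$ and $\partial_xV_T(0)=L_{\rm VM}(\mu,T)$, Eq. (1) gives $X_0=N_0L_{\rm VM}+O(\theta^2)$. At the other end, $V_0(w)=\mathbb E(1-e^{-\theta|\xi|})$, where $|\xi|$ has mean $N$ and variance at most $N$. Hence $\mathbb EX_T=L+O(\theta^2)$.

As $m\theta^2\to0$, Eq. (12) implies
$$\limsup_{T\to\infty}m\,|L-N_0L_{\rm VM}|\le C\mu^2\big[(\varepsilon/\varepsilon')^{\vartheta}+(\varepsilon')^{1-\vartheta}\big].$$
Letting $\varepsilon\to0$ and then $\varepsilon'\to0$ shows that
$$L(\mu,T)=N_0L_{\rm VM}(\mu,T)+o(1/m(T))\qquad\text{for every }\mu>0.\tag{13}$$

Now apply (10) to both models, recall that $P_{\rm VM}\asymp1/m$, and let $\mu\to\infty$ after $T\to\infty$. For every $\varepsilon\in(0,1)$,
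$$\liminf_{T\to\infty}\frac{P_{\rm s}(T)}{N_0P_{\rm VM}((1+\varepsilon)T)}\ge1,\qquad\limsup_{T\to\infty}\frac{P_{\rm s}((1+\varepsilon)T)}{N_0P_{\rm VM}(T)}\le1 .$$
By (4), (8) and (9),
$$\liminf_{T\to\infty}\frac{P_{\rm VM}((1+\varepsilon)T)}{P_{\rm VM}(T)}\ge1-C\varepsilon^{1-\vartheta}.$$
Letting $\varepsilon\to0$ proves $P_{\rm s}(T)\sim N_0P_{\rm VM}(T)$. The conditional Laplace transforms are $1-L/P_{\rm s}$ and $1-L_{\rm VM}/P_{\rm VM}$, so by (13) their difference tends to zero. ∎

### 4.2. At the critical dimension

When $\vartheta=0$, the mass behaves like a critical branching process. The following lemma makes this precise. It is proved in Appendix B by the perturbed test function method [14].

**Lemma.** *Let $M=M(T)\asymp m(T)$ be regularly varying with index $1$. Suppose there are numbers $\varepsilon_T\to0$ and functions $\Phi=\Phi_T$ of the state such that*

*(a) $|\mathcal L\Phi-q+2MN/T|\le\varepsilon_T\,[\,q+(M+N)N/T\,]$;*

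*(b) $|\Phi|\le\varepsilon_T(M+N)N$;*

*(c) a transition that changes $N$ by $j$ changes $\Phi$ by at most $\varepsilon_T(M+N)|j|$.*

*Then $P_{\rm s}(T)\sim N_0/M$. Conditioned on survival, $N_T/M$ converges in law to an exponential variable of mean $1$.*

Take $M=m(T)$, $\tau=T$ and $\Phi=F/G(T)$. Equation (7) reads
$$\mathcal L\Phi=q-\frac{2MN}T+\frac{2\Phi}T+\frac r{G(T)}.\tag{14}$$
For $\varepsilon\le1/2$ and $s\ge\varepsilon T$ we have $e^{-s/T}\le3(e^{-s/T}-e^{-s/(\varepsilon T)})$. Using $p_su\le1$ for $s<\varepsilon T$ and $p_su\le Np_s(0,0)$ afterwards gives
$$\frac{\|g^Tu\|_\infty}{G(T)}\le\varepsilon M+3\Big(1-\frac{G(\varepsilon T)}{G(T)}\Big)N .$$
As $G$ is slowly varying, the right-hand side is $o(1)(M+N)$ if $\varepsilon\to0$ slowly enough. This gives (b).

It also gives (c), because a jump $j$ at $x$ changes $\Phi$ by $2j(g^Tu)(x)/G(T)+j^2$, and $M\to\infty$. Condition (a) then follows from (14), since $G(T)\to\infty$.

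Hence $P_{\rm s}(T)\sim N_0G(T)/T$, with an exponential limit law. The same argument applies to the VM, which completes the proof of (ii). ∎

### 4.3. Above the critical dimension

On a transient lattice, the remainder $r$ in (7) is no longer negligible. For constant rates it can be accounted for exactly. Appendix C constructs a function $\Phi$ that satisfies (b), (c) and
$$\mathcal L\Phi=q-2N/G_* .\tag{15}$$
The Lemma with $M=T/G_*$ proves (iii). ∎

At fixed $a$, with $\kappa=\beta+\gamma$,
$$G_*=G(\infty)+\frac{1-a}{a/g_*+(1-a)\kappa}.$$
This decreases strictly from $G(\infty)/a$ to $G(\infty)$ as $\kappa$ increases from $0$ to $\infty$. The amplitude thus depends on the rule of disclosure on every transient lattice, and (ii) cannot be extended to any of them.

As a check, formally insert the complete-graph values $G(\infty)=1$ and $g_*=1/(1+\kappa)$. Then $G_*/a=(1+\kappa)\kappa^2/[\gamma(\kappa^2+\gamma)]$, which is the factor by which concealment delays consensus in [1].

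## 5. Discussion and conclusions

The CVM has the spreading exponents of the VM under every rule of disclosure. Up to the regularity condition in $d=1$, the amplitude of the survival probability is independent of the rule exactly when the copying walk is recurrent. In that case, concealment only slows down time by the factor $a$ and reweights the initial particles. For nearest-neighbour copying in $d=2$, the two effects cancel for a single public particle, whose survival probability is asymptotic to $\log t/(\pi t)$, as in the VM.

The bounds on $P_{\rm s}$ in (i), and all of (ii), use only three facts: the drift in (5), the inequalities (6), and single-site jumps. They therefore extend to any finite number of private layers. It suffices to give the layers positive weights $a_l$ that sum to $1$, and to let layer $l'$ adopt the opinion of layer $l$ at rate $a_l\kappa_x^{ll'}(t)$. Here $\kappa_x^{ll'}=\kappa_x^{l'l}$ is a rule of disclosure for each edge of a connected graph of layers, and $a$ is the weight of the public layer. The results support, within this class, the proposal that conservation of the mean opinion leads to voter behaviour [15].

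Some lower bound on the rates is necessary, since a private particle with $\kappa_x=0$ survives forever. Two questions remain open. I have not shown that (ii) holds for one-dimensional kernels whose Green function is not regularly varying. For state-dependent rules on transient lattices, I have determined the order of $P_{\rm s}$ but not its amplitude.

## Appendix A. Non-meeting probabilities

The separation of two walks has generator $2\Delta$. Its hitting time $\sigma$ of the origin therefore satisfies $\mathbb E_xe^{-2\sigma/s}=g^s(x)/G(s)$. Since $\mathbf 1_{\sigma>s}\le2(1-e^{-2\sigma/s})$,
$$H_s(x)\le2\,\frac{g^s(0)-g^s(x)}{G(s)}.$$
The first bound in (3) follows from
$$\sum_xp(x)\big(g^s(0)-g^s(x)\big)=1-k^s(0)\le1 .$$

For the second, let $e(\omega)=\sum_xp(x)(1-\cos\omega\cdot x)$. Then $\hat k^\tau=1/(1+\tau e)$ and $\hat g^s=1/(s^{-1}+e)\le1/e$, so
$$\big(1-(\hat k^\tau)^2\big)\hat g^s\le2(1-\hat k^\tau)/e=2\hat g^\tau .$$
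Integrating over the Brillouin zone gives
$$\sum_{x,y}k^\tau(x)k^\tau(y)\big(g^s(0)-g^s(x-y)\big)\le2G(\tau),$$
as required.

## Appendix B. Proof of the Lemma

Fix $\mu>0$, on which constants may now depend, and set
$$\theta(t)=\frac1M\,\frac{\mu}{1+\mu(1-t/T)},\qquad f=e^{-\theta N},\qquad\tilde f=\tfrac12\theta^2f .$$
Then $\theta\asymp1/M$ and $\dot\theta=M\theta^2/T$. With $\rho=N/M$, the product $(1+\rho)^2f$ is bounded.

As $N$ is a martingale with jumps of size at most $1$, Taylor's formula gives
$$\mathcal Lf=\tilde f\,\Big(q-\frac{2MN}T\Big)+O\Big(\frac{fq}{M^3}\Big),\qquad|\mathcal L\tilde f|\le\frac{Cf}{M^2}\Big(\frac{1+\rho}T+\frac q{M^2}\Big).$$
A jump $j$ of $N$ changes $\tilde f$ by at most $Cf|j|/M^3$.

By the product rule,
$$\mathcal L(f-\tilde f\Phi)=(\mathcal Lf-\tilde f\mathcal L\Phi)-\Phi\,\mathcal L\tilde f-\Gamma ,$$
where $\Gamma$ is the sum, over transitions, of the rate times the product of the jumps of $\tilde f$ and $\Phi$. Put $D=q/M^2+N/(MT)$. Conditions (a), (b) and (c) give, respectively,
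$$|\mathcal Lf-\tilde f\mathcal L\Phi|\le\frac{Cq}{M^3}+C\varepsilon_Tf\Big(\frac q{M^2}+\frac{(1+\rho)N}{MT}\Big)\le C\Big(\varepsilon_T+\frac1M\Big)D,$$
$$|\Phi\,\mathcal L\tilde f|\le C\varepsilon_Tf\,(1+\rho)\Big(\frac{(1+\rho)N}{MT}+\frac{\rho\, q}{M^2}\Big)\le C\varepsilon_TD,$$
$$|\Gamma|\le C\varepsilon_Tf\,(1+\rho)\frac q{M^2}\le C\varepsilon_TD .$$

By (8), $\mathbb E\int_0^TD\,dt\le C/M$. Condition (b) also gives $|\tilde f\Phi|\le C\varepsilon_TN/M$, whose expectation is $o(1/M)$ at all times. Therefore $\mathbb Ef_T=f_0+o(1/M)$, that is,
$$M\,\mathbb E\big(1-e^{-\mu N_T/M}\big)\to\frac{N_0\,\mu}{1+\mu}.$$

Since $M\asymp m(T)$, Eq. (10) holds with $M$ in place of $m(T)$, for a different constant $C$. Letting $\mu\to\infty$ gives
$$\liminf_{T\to\infty} M(T)P_{\rm s}(T)\ge N_0,\qquad\limsup_{T\to\infty} M(T)P_{\rm s}((1+\varepsilon)T)\le N_0 .$$
Regular variation of $M$ and $\varepsilon\to0$ give $P_{\rm s}(T)\sim N_0/M$. The conditional Laplace transform then tends to $1/(1+\mu)$, which is that of the exponential law. ∎

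## Appendix C. The function $\Phi$ for constant rates

Here $\mathcal L$ and $q$ refer to the original rates, and $\kappa=\beta+\gamma$. Let $\nu=\phi-\psi$ be the polarity field of [3]. Let $A$ and $B$ count the agents with $(\phi_x,\psi_x)=(1,0)$ and $(0,1)$, respectively, and let $J=\sum_{x,y}p(x-y)(\phi_x-\phi_y)^2$. Then
$$\mathcal Lu=a\Delta\phi,\qquad\mathcal L\nu=\Delta\phi-\kappa\nu,\qquad\mathcal L\psi=a\kappa\nu .$$
The rates times squared jumps, summed over all sites, are:

- $q=a^2J+a\beta(A+B)$ for $u$;
- $J+\kappa(A+B)$ for $\nu$;
- $a\kappa(A+B)$ for $\psi$.

With $g=g^{1/\kappa}$, define
$$\Phi_1=\langle u,g^\infty u\rangle,\qquad\Phi_2=\langle\nu,g\nu\rangle-\frac1a\langle\psi,g\psi\rangle,\qquad\Phi_3=\sum_x\nu_x .$$
Using $g^\infty\Delta\phi=g(\Delta-\kappa)\phi=-\phi$, their drifts are
$$\mathcal L\Phi_1=-2a\langle u,\phi\rangle+G(\infty)q=-2a\big(N-(1-a)B\big)+G(\infty)q,$$
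$$\mathcal L\Phi_2=2\langle g\nu,\Delta\phi-\kappa\nu-\kappa\psi\rangle+g_*J=-2A+g_*J,$$
$$\mathcal L\Phi_3=-\kappa(A-B).$$

Write $\equiv$ for equality up to a fixed linear combination of these three drifts. The last two give $2A\equiv2B\equiv g_*J$, and hence $q\equiv a(a+\beta g_*)J$. The first then gives
$$2aN\equiv G(\infty)q+a(1-a)g_*J\equiv\Big(G(\infty)+\frac{(1-a)g_*}{a+\beta g_*}\Big)q=G_*q .$$
A linear combination $\Phi$ of $\Phi_1,\Phi_2,\Phi_3$ therefore satisfies $\mathcal L\Phi=q-2aN/G_*$. Dividing all rates by $a$ turns this into (15).

By transience and the Riemann–Lebesgue lemma, $0\le g(x)\le g^\infty(x)\to0$ as $|x|\to\infty$. For each $\varepsilon>0$ and each function $|f|\le1$, it follows that
$$\big\|g^\infty|f|\big\|_\infty\le C_\varepsilon+\varepsilon\|f\|_1 .$$
The $\ell^1$ norms of $u$, $\nu$ and $\psi$ are at most $CN$. Hence $|\Phi|\le C(C_\varepsilon+\varepsilon N)N$, and every jump of $\Phi$ is at most $C(C_\varepsilon+\varepsilon N)$. Every transition changes $N$ by at least $\min(a,1-a)$. Since $M\to\infty$, conditions (b) and (c) follow by letting $\varepsilon\to0$ slowly with $T$. ∎
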